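\documentclass[12pt]{amsart}

\usepackage{amsmath, amssymb, mathtools}
\usepackage{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\tRes}{\widetilde{\mathrm{Res}}_{\pi}}
\DeclareMathOperator{\End}{End}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Spin Calogero--Moser systems from the product rule]{Generalised spin Calogero--Moser systems from the product rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Feigin, Vasilev, and Vrabec constructed spin Calogero--Moser operators with commuting integrals by restricting Dunkl operators to parabolic strata. We give a simpler proof of their theorem, in which the product rule replaces the analysis of Dunkl operators along their poles. The trigonometric version then follows from the rational one.
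\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Quantum Calogero--Moser Hamiltonians are Schr\"odinger operators with inverse square singularities along a collection of hyperplanes. In the original models \cite{Calogero, Moser, Sutherland} these hyperplanes come from the symmetric group, and Olshanetsky and Perelomov passed to other reflection groups \cite{OP}. Heckman \cite{Heckman} realised the quantum integrals as invariant polynomials in Dunkl operators \cite{Dunkl}. Cherednik treated the matrix, or spin, version, where the wave function takes values in a representation of the group \cite{Ch2}.

Integrability can survive the loss of the reflection symmetry. This was discovered by Veselov, Feigin, and Chalykh \cite{VFC}, and further families were found in \cite{SV, BC}, among other works. Feigin \cite{Feigin} obtained many such operators from one construction. He takes an intersection $\pi$ of mirrors of a reflection group $W$, assumes that the ideal $I$ of polynomials vanishing on the $W$-orbit of $\pi$ is invariant under the rational Cherednik algebra, and restricts invariant polynomials in Dunkl operators to $\pi$.

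Matrix operators with non-symmetric singularities go back to Chalykh, Goncharenko, and Veselov \cite{CGV}. Feigin, Vasilev, and Vrabec \cite{FVV} produced a large class of them by extending the restriction procedure to functions with values in any $W$-module. Their main result \cite[Theorem~3.2]{FVV} states that the restricted operators commute and that the quadratic one has the spin Calogero--Moser form \eqref{H2} below.

The hypothesis of that theorem concerns polynomials, whereas the restricted operators act on analytic germs. The substance of the proof is therefore to show that Dunkl operators preserve the germs vanishing on the orbit of $\pi$. For this, \cite{FVV} relies on \cite{Feigin}, where one evaluates on $\pi$ the terms of a Dunkl operator whose denominators vanish there. This computation turns the invariance of $I$ into the condition
\begin{equation}\label{criterion}
\sum_{\alpha \in R,\ \alpha \perp \pi} \frac{c_\alpha (\alpha,u)(\alpha,v)}{(\alpha,\alpha)} = (u,v) \qquad (u, v \perp \pi)
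\end{equation}
on the multiplicities $c_\alpha$ of the roots \cite[Theorem~1]{Feigin}. The same computation, applied to analytic functions, then leads from \eqref{criterion} to the invariance of germs.

In this paper, we prove the theorem without either of these two steps. The germs in question form the ideal generated by $I$, and the product rule shows that the ideal generated by an invariant ideal is invariant. No singular term is evaluated, and condition \eqref{criterion} is not used. The same lemma gives the trigonometric theorem of \cite{FVV}, with no separate computation along the poles.

The product rule for Dunkl operators is standard. So is its use for localising modules over Cherednik algebras: the idea belongs to Etingof's theory of sheaves of Cherednik algebras \cite{Et}, see also \cite{BE} and \cite[Section~3]{GGJL}. We need no result from that theory. To find the Hamiltonian, we extend a function from $\pi$ so that it is constant in the normal directions, as Feigin does in \cite[Theorem~5]{Feigin}. Our contribution is the replacement of the argument through \eqref{criterion} by Lemma~\ref{key}.

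The paper is arranged as follows. Section~\ref{ideals} fixes the notation and contains this lemma. In Section~\ref{rational}, we deduce the theorem, which completes the proof, and then add a recursive formula for the higher integrals. Section~\ref{trig} deals with the trigonometric case.

\section{Invariant ideals of polynomials and of germs}\label{ideals}

Let $W$ be a finite real reflection group with reduced root system $R \subset \mathbb{R}^N$ and positive subsystem $R_+$. It acts on $V = \C^N$ preserving the standard bilinear form $(\cdot,\cdot)$, and on functions by $(wg)(x) = g(w^{-1}x)$. Given a $W$-invariant function $c \colon R \to \C$, the Dunkl operators are
\begin{equation*}
\nabla_\xi = \partial_\xi - \sum_{\alpha \in R_+} \frac{c_\alpha (\alpha,\xi)}{(\alpha,x)} (1 - s_\alpha) \qquad (\xi \in V),
\end{equation*}
where $s_\alpha$ is the reflection in the mirror $(\alpha,x)=0$. We write $\nabla_i = \nabla_{e_i}$ for the standard basis vectors $e_i$. The rational Cherednik algebra $\cH_c$ is the algebra of differential-reflection operators generated by $\C[x]$, $W$, and the $\nabla_\xi$ \cite{EG}. The subalgebra of elements commuting with $W$ is denoted by $\cH_c^W$.

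We use three classical identities \cite{Dunkl, Heckman}: $[\nabla_\xi, \nabla_\eta] = 0$, $w \nabla_\xi w^{-1} = \nabla_{w\xi}$, and
\begin{equation}\label{Laplacian}
\sum_{i=1}^N \nabla_i^2 = \sum_{i=1}^N \partial_{x_i}^2 - \sum_{\alpha \in R_+} \frac{2c_\alpha}{(\alpha,x)} \partial_\alpha + \sum_{\alpha \in R_+} \frac{c_\alpha(\alpha,\alpha)}{(\alpha,x)^2}(1 - s_\alpha).
\end{equation}
By the first two, the operators $p(\nabla)$ with $p \in \C[x]^W$ form a commutative subalgebra of $\cH_c^W$.

Fix a set $\Gamma_0^v$ of simple roots, and let $W_0$ be the subgroup generated by the corresponding reflections. Put
\begin{equation*}
\pi = \{x \in V \mid (\beta,x) = 0 \text{ for all } \beta \in \Gamma_0^v\}, \qquad D = \bigcup_{w \in W} w(\pi).
\end{equation*}
The parabolic ideal $I \subset \C[x]$ consists of the polynomials that vanish on the stratum $D$. We denote the orthogonal projection of $x \in V$ onto $\pi$ by $\wh{x}$, and we set
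\begin{equation*}
q(x) = \prod_{\alpha \in R_+,\ \wh\alpha \neq 0} (\alpha,x).
\end{equation*}
Choose a generic point $x_0 \in \pi$, that is, one with $q(x_0) \neq 0$. Its stabiliser is $W_0$ \cite[Section~1.12]{Hum}. A plane $w(\pi) \neq \pi$ is an intersection of mirrors, not all of which contain $\pi$, so $q$ vanishes on it. In particular, $D$ coincides with $\pi$ near $x_0$.

Let $\cO = \bigoplus_{x \in Wx_0} \cO_x$, where $\cO_x$ is the ring of germs of analytic functions on $V$ at $x$. A polynomial defines an element of $\cO$ through its germs at all points of the orbit. For $g \in \cO$, the difference $g - s_\alpha g$ vanishes on the mirror of $s_\alpha$, and hence is divisible by $(\alpha,x)$. Thus $\cH_c$ acts on $\cO$. Let $\cI \subset \cO$ be the ideal of germs vanishing on $D$. It is clearly $W$-invariant.

\begin{lemma}\label{key}
If $I$ is invariant under $\cH_c$, then so is $\cI$.
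\end{lemma}

\begin{proof}
At $x_0$, the ideal $\cI$ is generated by the linear forms $(\beta,x)$, $\beta \in \Gamma_0^v$. Since $q(x_0) \neq 0$, it is also generated by the polynomials $q(x)(\beta,x)$, and these lie in $I$. Applying $W$, we see that $I$ generates $\cI$ at every point of the orbit, so $\cI = \cO I$.

For $g \in \cO$ and $p \in I$, the product rule reads
\begin{equation*}
\nabla_\xi (gp) = g\, \nabla_\xi p + (\partial_\xi g)\, p - \sum_{\alpha \in R_+} c_\alpha (\alpha,\xi)\, \frac{g - s_\alpha g}{(\alpha,x)}\, s_\alpha p .
\end{equation*}
The polynomials $\nabla_\xi p$, $p$, and $s_\alpha p$ belong to $I$, so the right-hand side belongs to $\cO I$.
\end{proof}

\section{Restricted rational spin Calogero--Moser operators}\label{rational}

In this section, we assume that $I$ is invariant under $\cH_c$ and derive the restriction theorem from Lemma~\ref{key}.

\subsection{The Hamiltonian and commutativity}

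Let $U$ be a right $W$-module, and let $P_\alpha$ be the operator $u \mapsto u \cdot s_\alpha$ on $U$. The algebra $\cH_c$, including its subgroup $W$, acts on $U \otimes \cO$ through the second factor. We call $F \in U \otimes \cO$ \emph{equivariant} if
\begin{equation}\label{equivariant}
F(w^{-1}x) = F(x) \cdot w \qquad (w \in W),
\end{equation}
that is, if $wF = F \cdot w$. Elements of $\cH_c^W$ commute with both of these actions of $W$, so they preserve equivariance.

We write $F|_\pi$ for the germ at $x_0$ of the restriction of $F$ to $\pi$. If $F$ is equivariant, then $F|_\pi$ belongs to the space
\begin{equation*}
\cC = U^{W_0} \otimes \{\text{germs at $x_0$ of analytic functions on $\pi$}\}.
\end{equation*}
Let $y$ denote the variable on $\pi$, and let $\Delta_y$ be the Laplacian on $\pi$.

\begin{theorem}[{\cite[Theorem~3.2]{FVV}}]\label{main}
Suppose that $I$ is invariant under $\cH_c$. For each $a \in \cH_c^W$, there is a unique operator $\tRes\, a$ on $\cC$ such that
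\begin{equation}\label{Res}
(aF)|_\pi = (\tRes\, a)(F|_\pi) \quad \text{for all equivariant } F.
\end{equation}
The map $\tRes$ is an algebra homomorphism. In particular, the operators $\tRes\, p(\nabla)$, $p \in \C[x]^W$, commute with one another. They include the Hamiltonian
\begin{equation}\label{H2}
\tRes \sum_{i=1}^N \nabla_i^2 = \Delta_y - \sum_{\substack{\alpha \in R_+ \\ \wh\alpha \neq 0}} \frac{2c_\alpha}{(\wh\alpha,y)} \partial_{\wh\alpha} + \sum_{\substack{\alpha \in R_+ \\ \wh\alpha \neq 0}} \frac{c_\alpha (\alpha,\alpha)}{(\wh\alpha,y)^2}(1 - P_\alpha).
\end{equation}
\end{theorem}

\begin{proof}
Given $f \in \cC$, define $\wt f \in U \otimes \cO$ by
\begin{equation*}
\wt f(w^{-1}x) = f(\wh x) \cdot w \qquad (x \text{ near } x_0,\ w \in W).
\end{equation*}
This is consistent, because the stabiliser $W_0$ of $x_0$ fixes both $\wh x$ and the values of $f$. The germ $\wt f$ is equivariant and $\wt f|_\pi = f$. Hence $F \mapsto F|_\pi$ maps the equivariant germs onto $\cC$. By \eqref{equivariant}, its kernel consists of the equivariant elements of $U \otimes \cI$. By Lemma~\ref{key}, this kernel is preserved by $\cH_c^W$. So $\cC$ is a quotient $\cH_c^W$-module, which proves all the statements except \eqref{H2}.

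Now apply \eqref{Laplacian} to $\wt f$ near $x_0$, where $\wt f(x) = f(\wh x)$. If $\wh\alpha = 0$, then $\partial_\alpha \wt f$ and $(1 - s_\alpha)\wt f$ vanish identically there, so $\alpha$ contributes nothing. All other terms have coefficients that are regular at $x_0$. On $\pi$, we have $(\alpha,y) = (\wh\alpha,y)$ and
\begin{equation*}
\sum_{i=1}^N \partial_{x_i}^2 \wt f = \Delta_y f, \qquad \partial_\alpha \wt f = \partial_{\wh\alpha} f, \qquad s_\alpha \wt f = P_\alpha f,
\end{equation*}
the last by equivariance. This gives \eqref{H2}.
\end{proof}

\begin{remark}
The operators $\tRes\, a$ are those of \cite{FVV}. There one spreads $f$ equivariantly over $D$, extends the result to $V$ in any way, applies $a$, and restricts. Any such extension differs from $\wt f$ by an element of $U \otimes \cI$, so the outcome is $(a \wt f)|_\pi$ by Lemma~\ref{key}. The lemma also shows that $U \otimes (\cO/\cI)$ is an $\cH_c$-module, which is \cite[Lemma~3.1]{FVV}.
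\end{remark}

\subsection{The higher integrals}

Lemma~\ref{key} also gives a way to compute the integrals: in each Dunkl operator, one drops the singular terms and projects the derivative onto $\pi$.

\begin{prop}\label{differential}
For any $F \in U \otimes \cO$ and $\xi \in V$, we have
\begin{equation}\label{recursion}
(\nabla_\xi F)|_\pi = \partial_{\wh\xi}\,(F|_\pi) - \sum_{\substack{\alpha \in R_+ \\ \wh\alpha \neq 0}} \frac{c_\alpha (\alpha,\xi)}{(\wh\alpha,y)} \big( F|_\pi - (s_\alpha F)|_\pi \big).
\end{equation}
Consequently, each $\tRes\, a$ is a differential operator on $\pi$ with coefficients in $\End(U^{W_0}) \otimes \C[y][q(y)^{-1}]$. For homogeneous $p \in \C[x]^W$, the operator $\tRes\, p(\nabla)$ equals $p(\partial_{\wh e_1}, \dots, \partial_{\wh e_N})$ up to terms of lower order.
\end{prop}

\begin{proof}
Replace the germ of $F$ at $x_0$ by $F(\wh x)$, keeping its other germs. This changes $F$ by an element of $U \otimes \cI$, so by Lemma~\ref{key} it affects neither side of \eqref{recursion}. After the replacement, the terms of $\nabla_\xi F$ with $\wh\alpha = 0$ vanish near $x_0$, and \eqref{recursion} is immediate.

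Let $F$ be equivariant with $F|_\pi = f$, and let $b$ be a product of polynomials, elements of $W$, and $d$ Dunkl operators. We claim that $(bF)|_\pi$ is obtained from $f$ by a differential operator of order at most $d$ with coefficients in $\End(U) \otimes \C[y][q(y)^{-1}]$. If $d = 0$, then $b = gw$ with $g \in \C[x]$, and $(bF)|_\pi = g(y)\, f \cdot w$. If $d > 0$, moving group elements to the right gives $b = g \nabla_\xi b'$, where $b'$ contains $d-1$ Dunkl operators. Formula \eqref{recursion} for $b'F$ then reduces the claim to the products $b'$ and $s_\alpha b'$, and we conclude by induction. Only the first term of \eqref{recursion} raises the order, which gives the leading term. Finally, for $a \in \cH_c^W$ the values of $(aF)|_\pi$ lie in $U^{W_0}$, so we may compose the coefficients with the averaging projection $U \to U^{W_0}$.
\end{proof}

\begin{remark}
Taking trivial $U$, $\xi = u$, and $F = (v,x)$ with $u, v \perp \pi$ in \eqref{recursion} yields \eqref{criterion}. Thus this condition appears here as a consequence of the argument. For listing the pairs $(\pi, c)$ to which Theorem~\ref{main} applies, one still uses Feigin's result that \eqref{criterion} is equivalent to the invariance of $I$.
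\end{remark}

\section{Restricted trigonometric spin Calogero--Moser operators}\label{trig}

In this section, $R$ is crystallographic, and $x_0 \in \pi$ is chosen so that $e^{(\alpha,x_0)} \neq 1$ whenever $\wh\alpha \neq 0$. Put $\rho = \frac12 \sum_{\alpha \in R_+} c_\alpha \alpha$. The trigonometric Cherednik algebra is generated by $W$, the exponentials of weights, and the operators
\begin{equation*}
\nabla^{\rm tr}_\xi = \partial_\xi - \sum_{\alpha \in R_+} \frac{c_\alpha (\alpha,\xi)}{1 - e^{-(\alpha,x)}}(1 - s_\alpha) + (\rho,\xi).
\end{equation*}
These operators commute, and $p(\nabla^{\rm tr})$ commutes with $W$ for $p \in \C[x]^W$ \cite{Ch1, Ch2}. The counterpart of \eqref{Laplacian} is
\begin{equation}\label{trigLaplacian}
\begin{aligned}
\sum_{i=1}^N (\nabla^{\rm tr}_{e_i})^2 = \sum_{i=1}^N \partial_{x_i}^2 &- \sum_{\alpha \in R_+} c_\alpha \coth\tfrac{(\alpha,x)}{2}\, \partial_\alpha \\
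&+ \sum_{\alpha \in R_+} \frac{c_\alpha (\alpha,\alpha)}{4 \sinh^2 \frac{(\alpha,x)}{2}} (1 - s_\alpha) + (\rho,\rho).
\end{aligned}
\end{equation}
It is proved in \cite[Appendix]{Schapira} with $k = -c$ non-negative, and it holds for all $c$ since both sides are polynomial in $c$.

\begin{theorem}[{cf.\ \cite[Section~4]{FVV}}]
The ideal $\cI$ is invariant under the trigonometric Cherednik algebra if and only if $I$ is invariant under $\cH_c$. In this case, formula \eqref{Res} defines commuting operators $\tRes\, p(\nabla^{\rm tr})$ on $\cC$ for $p \in \C[x]^W$, and
\begin{align*}
\tRes \sum_{i=1}^N (\nabla^{\rm tr}_{e_i})^2 = \Delta_y &- \sum_{\substack{\alpha \in R_+ \\ \wh\alpha \neq 0}} c_\alpha \coth\tfrac{(\wh\alpha,y)}{2}\, \partial_{\wh\alpha} \\
&+ \sum_{\substack{\alpha \in R_+ \\ \wh\alpha \neq 0}} \frac{c_\alpha (\alpha,\alpha)}{4 \sinh^2 \frac{(\wh\alpha,y)}{2}} (1 - P_\alpha) + (\rho,\rho).
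\end{align*}
\end{theorem}

\begin{proof}
The function $\varphi(t) = (1 - e^{-t})^{-1} - t^{-1}$ has poles only where $e^t = 1$ and $t \neq 0$. By the choice of $x_0$, we have $\varphi((\alpha,x)) \in \cO$ for all $\alpha \in R$. Therefore
\begin{equation*}
\nabla^{\rm tr}_\xi - \nabla_\xi = (\rho,\xi) - \sum_{\alpha \in R_+} c_\alpha (\alpha,\xi)\, \varphi((\alpha,x))\, (1 - s_\alpha)
\end{equation*}
acts on $\cO$ and preserves every $W$-invariant ideal. So $\cI$ is invariant under the trigonometric algebra exactly when it is invariant under $\cH_c$. The latter follows from the invariance of $I$ by Lemma~\ref{key}. It also implies the invariance of $I$, because $I = \cI \cap \C[x]$: a polynomial vanishing on an open part of a plane $w(\pi)$ vanishes on all of it. The remaining statements follow as in the proof of Theorem~\ref{main}, with \eqref{trigLaplacian} in place of \eqref{Laplacian}.
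\end{proof}

\end{document}
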